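# Half-quantum flux states and the superfluid weight of doped antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flux response of the bosonic $t$-$t'$-$J$ model near half-filling, at leading order in $1/N$, by minimizing over all density, phase and spin configurations. With carriers of charge $e$ and $\Phi_0=2\pi\hbar c/e$, we prove that the fluxoid is quantized in units of $\Phi_0/2$. The even sectors reproduce the parabolas known from an earlier ansatz. The odd sectors contain new states, which combine a phase twist $\pi$ with a spin rotation $2\pi$, and we obtain their energy in closed form. Even and odd states are classically degenerate at $\Phi_0/2$. At small doping the first quantum correction selects the odd one, so the ground-state energy acquires a minimum there. We also prove that the London kernel depends on direction and lies below the Drude weight, except along the lattice axes.

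*PACS:* 71.27.+a; 74.20.Mn

*Keywords:* Doped antiferromagnets; Flux quantization; Superfluid weight

## I. Introduction

Bosonic holes in an antiferromagnet can condense one at a time, whereas the flux quantum of the cuprates corresponds to charge $2e$. Thouless [1] suggested that the spin background might supply the factor of two. Psaltakis [2] examined the question in the U(3) $t$-$t'$-$J$ model [3]. Using a two-wavevector ansatz, checked numerically at uniform density, he found a periodic array of energy parabolas with curvature $4t'n(1-n)$, where $n$ is the electron density. He identified this curvature with both the Drude weight and the weight that fixes the penetration depth. The charge $2e$, however, was inserted into the Peierls phase by hand. The model has since become relevant to quantum simulators [4], and numerical work on cylinders finds hole pairing in its $N=1$ version [5].

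Several related ideas are known. Holes on the two Néel sublattices form two species, which can lead to charge-$2e$ flux quantization [6]. In one dimension a spin gap halves the flux period [7]. Half-quantum vortices occur in superfluids with spin order, and are favored when the spin stiffness is below the charge stiffness [8,9]. Hole currents couple to spin twists [10], and two interacting condensates drag one another [11].

Here we show how these effects operate in the model of Refs. [2,3], keeping the charge equal to $e$. We prove the ground-state formula of Ref. [2] without an ansatz, in an explicit parameter range, and show that it fails at larger doping. We find a second family of flux states, which the ansatz excludes, and we correct the superfluid weight at leading order. Sections II and III contain proofs for the large-$N$ energy. Section IV calculates the next coefficient of the $1/N$ expansion.

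## II. Effective model

On an $L\times L$ torus with $L$ even, the Hamiltonian is

$$
H=-\sum_{i,j}t_{ij}e^{iA_{ij}}\chi_i^{0\mu}\chi_j^{\mu0}
+\tfrac12J\sum_{\langle ij\rangle}\left(\chi_i^{\mu\nu}\chi_j^{\nu\mu}-\chi_i^{\mu\mu}\chi_j^{\nu\nu}\right). \tag{1}
$$

The $\chi^{ab}$ generate U(3) in the representation with $N$ bosons per site. The hopping $t_{ij}$ is $t$ for nearest and $-t'$ for next-nearest neighbors. A flux $\Phi$ enters through $A_{ij}=\phi(x_i-x_j)/L$, with $\phi=2\pi\Phi/\Phi_0$.

The total ground-state energy has the expansion $N^2E_0+NE_1+\cdots$ [2,3]. Its leading term is the minimum of

$$
\mathcal H=-\sum_{i,j}t_{ij}e^{iA_{ij}}\psi_i^\dagger\psi_j
+\tfrac12J\sum_{\langle ij\rangle}n_in_j\left(|u_i^\dagger u_j|^2-1\right),
\qquad \psi_i=\sqrt{n_i\delta_i}\,u_i. \tag{2}
$$

Here $u_i$ is a unit spinor, $n_i\in[0,1]$ and $\delta_i=1-n_i$. We fix only the mean hole concentration $\delta=1-n>0$, and write $\nu_i=n_i-n$.

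The results are expressed through

$$
D=4t'n\delta,\qquad K=Jn^2,\qquad g=2tn\delta,\qquad
\gamma=\frac{g^2}{D(D+K)}=\frac{t^2\delta}{t'(4t'\delta+Jn)}. \tag{3}
$$

Put $\tau=t'-J/4$, $\Delta=\max(|t|-2t',0)$ and $\varrho=\Delta/\sqrt{J\tau}$. Unless stated otherwise, we assume

$$
0<J<4t',\qquad 2\delta<1-\varrho,\qquad
4\delta(t^2-4t'^2)<(1-\varrho)Jt',\qquad 2t^2\delta<Jt'n. \tag{4}
$$

The last condition reads $K>2g^2/D$, and it implies $\gamma<1$. For the couplings of Ref. [2], namely $J=t$ and $t'/t=0.45$ or $0.40$, the conditions hold for $\delta\le0.18$ or $\delta\le0.13$, respectively.

Multiply $\psi_i$ by $(-1)^{x_i}e^{-i\phi x_i/L}$. The flux then appears only in the boundary condition $\psi(x+L,y)=e^{-i\phi}\psi(x,y)$. Each plaquette $p$ has two corners on sublattice A and two on B. Let $d_A$ and $d_B$ be the corresponding differences of $\psi$, right corner minus left corner. Expanding the squares and using $\sum_i\nu_i=0$ gives the identity

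$$
\mathcal H-E_{\rm AF}=\sum_pW_p,\qquad E_{\rm AF}=-L^2(D+K), \tag{5}
$$

$$
W_p=\mathcal K_p+\tfrac14JT_p+\tau\sum_{i\in p}\nu_i^2+\tfrac18J\sum_{\langle ij\rangle\in p}(\nu_i-\nu_j)^2, \tag{6}
$$

where

$$
\mathcal K_p=t'(|d_A|^2+|d_B|^2)-t\,{\rm Re}\,d_A^\dagger d_B,\qquad
T_p=\sum_{\langle ij\rangle\in p}n_in_j|u_i^\dagger u_j|^2.
$$

We claim that, for some $c_0>0$ and every configuration,

$$
W_p\ge c_0\Big(|d_A|^2+|d_B|^2+T_p+\sum_{i\in p}\nu_i^2\Big). \tag{7}
$$

We first show $W_p\ge0$, discarding the last term of (6). For $|t|\le2t'$ this is immediate, so let $|t|>2t'$. Denote by $\delta_A$ and $\delta_B$ the sums of $\delta_i$ over the A and B corners, and set $S=\delta_A+\delta_B$ and $S_*=4\delta/(1-\varrho)<2$.

Suppose $S\ge S_*$. The Schwarz inequality gives $\mathcal K_p\ge-\Delta|d_A^\dagger d_B|\ge-\frac12\Delta S\sqrt{T_p}$, and also $\sum\nu_i^2\ge\frac14(S-4\delta)^2$. Minimizing over $T_p$, we get

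$$
W_p\ge\tfrac14\tau\left[(S-4\delta)^2-\varrho^2S^2\right]\ge0.
$$

Suppose $S<S_*$. Define density matrices $\rho_A$ and $\rho_B$ by $(2-\delta_A)\rho_A=\sum n_iu_iu_i^\dagger$, summed over the A corners, and likewise for B. Then $T_p=(2-\delta_A)(2-\delta_B)\,{\rm tr}\,\rho_A\rho_B$. Let $\mathbf r_A,\mathbf r_B$ be their Bloch vectors, and let $\Pi$ project on the spin direction $\mathbf r_A-\mathbf r_B$, as in Helstrom's test [12]. Since $-\mathbf r_A\cdot\mathbf r_B\le\frac14|\mathbf r_A-\mathbf r_B|^2\le\frac12|\mathbf r_A-\mathbf r_B|$,

$$
{\rm tr}\,\Pi\rho_B+{\rm tr}\,(1-\Pi)\rho_A=1-\tfrac12|\mathbf r_A-\mathbf r_B|\le2\,{\rm tr}\,\rho_A\rho_B.
$$

The Schwarz inequality and $S<2$ now yield

$$
|\Pi d_B|^2+|(1-\Pi)d_A|^2\le2T_p\max\Big(\frac{\delta_A}{2-\delta_B},\frac{\delta_B}{2-\delta_A}\Big)\le ST_p.
$$

Completing the square in $\Pi d_A$ and $(1-\Pi)d_B$ gives $\mathcal K_p\ge-(t^2-4t'^2)ST_p/4t'$. By (4), the term $\frac14JT_p$ compensates for this.

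The argument treats $t'$, $J$ and $\tau$ in (6) as independent numbers, and the inequalities (4) are strict. It therefore survives a small reduction of all three, which proves (7).

In particular, at zero flux the minimizers have $n_i=n$, with $u_A$ and $u_B$ equal to the columns of a constant unitary matrix. These are the phase-modulated antiferromagnets of Ref. [3]. They are thus global ground states, stable against phase separation, and they form the manifold U(2).

## III. Flux quantization and superfluid weight

### A. Flux sectors

On the vertical bond starting at $(x,y)$, form the $2\times2$ matrix $\Psi(x,y)=(\psi_A,\psi_B)/\sqrt{n\delta}$ from the spinors at its two ends. The singlet pair amplitude $P=e^{2i\phi x/L}\det\Psi$ is periodic. We measure its winding by

$$
\mu=\frac1{2\pi L}\sum_{x,y}{\rm Im}\,\overline{P(x,y)}\,P(x+1,y).
$$

A configuration belongs to sector $m\in\mathbb Z$ if $|\mu-m|<\frac12$. Let $\mathcal E_m(\phi)$ be the infimum of $\mathcal H-E_{\rm AF}$ in that sector, in the limit $L\to\infty$. With $\alpha=\pi m-\phi$, we shall prove

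$$
\mathcal E_m=\tfrac12D\alpha^2\qquad(m\text{ even},\ |\alpha|\le\pi), \tag{8}
$$

$$
\mathcal E_m=\tfrac12\pi^2D+\tfrac12D_{1/2}\,\alpha^2\qquad(m\text{ odd},\ |g\alpha|\le\pi K), \tag{9}
$$

where

$$
D_{1/2}=D-\frac{g^2}{K}=4t'n\delta-\frac{4t^2\delta^2}{J}>0. \tag{10}
$$

Outside the stated ranges of $\alpha$, one has $\mathcal E_m>\frac12\pi^2D$. Moreover, the energy barrier between any two sectors diverges with $L$.

Take a sequence of configurations with $L\to\infty$ and $\sum_pW_p$ bounded, and rescale the lattice to the unit square. A horizontal difference of $\Psi$ consists of $d_A$ and $d_B$, and a vertical difference is a combination of two such diagonal differences. By (7), the piecewise linear interpolations of $\Psi$ are bounded in the Sobolev space $H^1$, and $\Psi^\dagger\Psi\to1$ in mean square. A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$, to a unitary field $U$.

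The limit of $P$ has unit modulus, so ${\rm Im}\,\bar P\nabla P$ is curl-free. Its winding is then the same integer on almost every horizontal circle, and $\mu$ converges to that integer. Any continuous path between sectors passes through a half-integer value of $\mu$. Its maximal energy consequently cannot stay bounded, which proves the statement about barriers.

Next consider a row of plaquettes on which $L\sum_pW_p$ stays bounded. Along this row a subsequence of $\Psi$ converges uniformly to $U(s)$, $0\le s\le1$, and $\nu_i\to0$ uniformly. If $\Sigma_A$ and $\Sigma_B$ denote the sums of $\psi$ over the A and B corners, then

$$
4\sum_{\langle ij\rangle\in p}|\psi_i^\dagger\psi_j|^2
=|\Sigma_A^\dagger\Sigma_B|^2+|\Sigma_A^\dagger d_B|^2+|d_A^\dagger\Sigma_B|^2+|d_A^\dagger d_B|^2.
$$

Keeping the two middle terms, and writing $u_A,u_B$ for the columns of $U$, we obtain

$$
W_p\ge\mathcal K_p+\frac{Jn}{4\delta}\left(|u_A^\dagger d_B|^2+|u_B^\dagger d_A|^2\right)-o(1)\left(|d_A|^2+|d_B|^2\right). \tag{11}
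$$

In the basis $u_A,u_B$ the quadratic form in (11) splits into two blocks. Each is positive definite exactly when $t^2<4t'(t'+Jn/4\delta)$, that is, when $\gamma<1$. Its integral is therefore weakly lower semicontinuous.

Write $U^\dagger U'=i(a+\mathbf w\cdot\boldsymbol\sigma)$ and $w_\perp^2=w_1^2+w_2^2$. Then $|u_A'|^2+|u_B'|^2=2(a^2+|\mathbf w|^2)$, ${\rm Re}\,u_A'^\dagger u_B'=2aw_1$ and $|u_A^\dagger u_B'|=|u_B^\dagger u_A'|=w_\perp$. The lower limit of $L\sum_pW_p$ on the row is thus at least

$$
\mathcal F[U]=\frac12\int_0^1\left[D(a^2+|\mathbf w|^2)+Kw_\perp^2-2g\,aw_1\right]ds. \tag{12}
$$

The boundary condition and the winding number require

$$
U(1)=e^{-i\phi}U(0),\qquad \int_0^1a\,ds=\alpha. \tag{13}
$$

Fatou's lemma, applied to the average over rows, bounds the total energy from below by $\inf\mathcal F$. Conversely, sampling a smooth path $U(x/L)$ at uniform density gives a lattice configuration whose energy tends to $\mathcal F[U]$. Hence $\mathcal E_m=\inf\mathcal F$ subject to (13).

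It remains to solve this variational problem. Set $U=e^{i\theta}V$ with $V\in{\rm SU}(2)$, so that $V(1)=(-1)^mV(0)$. Let $\bar w=\int w_1ds$ and $K'=K-g^2/D>g^2/D$, and let $\|\cdot\|$ be the $L^2$ norm. Completing the square in $a$ gives

$$
2\mathcal F\ge D(\alpha-g\bar w/D)^2+D\|\mathbf w\|^2+K'\|w_\perp\|^2. \tag{14}
$$

For odd $m$, the path $V$ joins antipodal points of the unit three-sphere at speed $|\mathbf w|$, so $\|\mathbf w\|\ge\pi$. Also $\|w_\perp\|\ge|\bar w|$. Minimizing (14) over $\bar w$ gives the right side of (9) as a lower bound for every $\alpha$. For $|g\alpha|\le\pi K$ it is attained by

$$
U(s)=\exp\left[is(\alpha+\pi\hat{\mathbf n}\cdot\boldsymbol\sigma)\right],\qquad
\hat n_1=\frac{g\alpha}{\pi K},\qquad \hat n_2=0. \tag{15}
$$

For even $m$, we must exclude spin loops that gain energy from the last term of (12). Define the periodic frame $\mathbf e_b$ by $V\sigma_bV^\dagger=\mathbf e_b\cdot\boldsymbol\sigma$. It satisfies $\mathbf e_2\cdot\mathbf e_3'=2w_1$, $|\mathbf e_3'|=2w_\perp$ and $|\mathbf e_2'|\le2|\mathbf w|$. Subtracting the mean of $\mathbf e_2$ and using Wirtinger's inequality, we find

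$$
|\bar w|=\frac12\left|\int_0^1\mathbf e_2\cdot\mathbf e_3'\,ds\right|\le\frac1\pi\|\mathbf w\|\,\|w_\perp\|.
$$

The last two terms of (14) are therefore at least $2\pi|g\bar w|$. With $z=g\bar w/D$,

$$
2\mathcal F/D\ge(\alpha-z)^2+2\pi|z|.
$$

The right side is at least $\alpha^2$ for $|\alpha|\le\pi$, and at least $2\pi|\alpha|-\pi^2$ otherwise. The path $U=e^{i\alpha s}$ attains the first value. This completes the proof.

Sector $m$ has its lowest energy precisely at $\Phi=m\Phi_0/2$. **The fluxoid of the charge-$e$ model is therefore quantized in units of $2\pi\hbar c/2e$.** Taking the minimum over sectors also gives

$$
\lim_{L\to\infty}\left[E_0(\Phi)-E_0(0)\right]=8\pi^2t'n\delta\,\min_{l\in\mathbb Z}\left(\frac{\Phi}{\Phi_0}-l\right)^2, \tag{16}
$$

which is the formula proposed in Ref. [2]. The odd parabolas (9) touch this curve exactly at its cusps.

Some restriction on the doping is necessary. For any parameters, the planar spiral $U=\exp[is(\alpha+\pi l\sigma_1)]$, with $l\equiv m$ modulo 2, has

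$$
\mathcal F=\tfrac12D(\alpha-\pi lg/D)^2+\tfrac12\pi^2(1-\gamma)(D+K)\,l^2. \tag{17}
$$

At $\phi=\pi$, the choice $m=3$, $l={\rm sgn}\,t$ has lower energy than the ansatz of Ref. [2] whenever $Jn<8(|t|-2t')\delta$. For $J=t$ and $t'=0.40t$ this happens at $\delta>5/13$. The antiferromagnet remains locally stable up to $\delta=10/19$, where $\gamma=1$.

### B. The London kernel

The penetration depth is set by the response to a static transverse field of small wavevector [13]. At $\Phi=0$, take Peierls phases given by the line integrals of $\mathbf A=A\,\hat{\mathbf e}\cos\mathbf q\cdot\mathbf R$, with $\hat{\mathbf e}\perp\mathbf q$. Define the kernel by

$$
E_0(A)-E_0(0)=\tfrac14L^2A^2D_s(\mathbf q)+O(A^3).
$$

By (7), the zero-field minimum is a single symmetry orbit with a nondegenerate transverse Hessian. The kernel therefore follows from minimizing the second-order energy.

Parametrize

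$$
u_i=e^{i\theta_i}\big(\sqrt{1-|\beta_i|^2},\ \beta_i\big)\quad\text{on A}, \tag{18}
$$

with the two components interchanged on B. For nearest neighbors, $u_i^\dagger u_j=e^{i(\theta_j-\theta_i)}(\bar\beta_i+\beta_j)+O(\beta^3)$. At second order, the variables $\nu$ and ${\rm Re}\,\beta$ decouple from $\theta$, from $\vartheta={\rm Im}\,\beta$, and from the field. Writing $a_{ij}=\theta_j-\theta_i+A_{ij}$ and $\vartheta_{ij}=\vartheta_j-\vartheta_i$, the remaining terms of (2) are

$$
\tfrac14D\sum_{\rm nnn}\left(a_{ij}^2+\vartheta_{ij}^2\right)
+\sum_{\rm nn}\left(\tfrac12K\vartheta_{ij}^2\mp g\,a_{ij}\vartheta_{ij}\right).
$$

The upper sign applies to horizontal bonds. As $\mathbf q\to0$, the energy density becomes

$$
\tfrac12D|\mathbf a|^2+\tfrac12(D+K)|\nabla\vartheta|^2-g\left(a_x\partial_x\vartheta-a_y\partial_y\vartheta\right),
\qquad \mathbf a=\nabla\theta-\mathbf A.
$$

Let $\mathbf q$ make an angle $\varphi$ with the $x$-axis, and put $\nabla\vartheta=w\hat{\mathbf q}$. The coupling term is $-gw(a_L\cos2\varphi-a_T\sin2\varphi)$. The field fixes the transverse component $a_T$, while $a_L$ and $w$ are free. Minimizing over these two variables gives

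$$
\lim_{|\mathbf q|\to0}D_s(\mathbf q)=4t'n\delta\;\frac{1-\gamma}{1-\gamma\cos^22\varphi}. \tag{19}
$$

The leading Drude weight is $D$ [2]. For $t\ne0$, the two weights thus agree only along the lattice axes. In every other direction a spin twist absorbs part of the supercurrent. A uniform flux cannot reveal this effect, because the net spin twist around the torus is quantized.

The penetration depth consequently has fourfold anisotropy, with $\lambda_{[110]}/\lambda_{[100]}=(1-\gamma)^{-1/2}$, where the subscript denotes the surface normal. For $J=t$, $t'=0.45t$ and $\delta=0.1$, the diagonal weight is reduced by $21\%$.

By (11), the antiferromagnet is a nondegenerate local minimum whenever $0<J<4t'$ and $\gamma<1$. Equation (19) describes its response throughout that larger range. At $\delta=0.44$, the optimal doping quoted in Ref. [2] for these couplings, the reduction is $72\%$. The angular average of (19) is $D\sqrt{1-\gamma}$, which vanishes continuously at the spiral instability.

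## IV. Quantum fluctuations at half flux

At $\phi=\pi$, equality in the bounds of Sec. III A requires $w_\perp=0$ and constant $a$ and $w_3$. It also requires strong convergence of the diagonal differences, which excludes any dependence on $y$. Up to global symmetries, the limiting minimizers are therefore

$$
U={\rm diag}\left(e^{ia_\uparrow x},e^{ia_\downarrow x}\right),\qquad
a_\uparrow,a_\downarrow\in\{\pm\pi/L\}.
$$

Equal signs give the even states and opposite signs give the odd states. We now compare their zero-point energies. As in Ref. [2], the limit $L\to\infty$ is taken in each coefficient of the $1/N$ expansion.

Apply this $U$ to the spinors (18). The pair $(\nu,\theta)$ is canonical, and $b=\sqrt n\,\beta$ is a canonical boson. For $\mathbf k$ in the magnetic zone, define

$$
\epsilon_k=4t'(1-\cos k_x\cos k_y),\qquad v_k=4t'\sin k_x\cos k_y,\qquad
\eta_k=\tfrac12(\cos k_x+\cos k_y).
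$$

The quadratic part of (2) is the sum over $\mathbf k$ of three groups of terms.

The hole terms on sublattice A are

$$
\cos a_\uparrow\left[n\delta\,\epsilon_k|\theta_k|^2+\Big(\frac{(n-\delta)^2}{4n\delta}\epsilon_k+4t'\Big)|\nu_k|^2\right]
-i(n-\delta)v_k\sin a_\uparrow\,\bar\nu_k\theta_k. \tag{20}
$$

On B one replaces $a_\uparrow$ by $a_\downarrow$. The two sublattices are coupled by $-2J\eta_k\bar\nu_{Ak}\nu_{Bk}$.

The magnon terms on A are

$$
\left\{2Jn+4t'\delta\left[\cos a_\uparrow-\cos(k_x+a_\downarrow)\cos k_y\right]\right\}|b_{Ak}|^2. \tag{21}
$$

On B the twists are interchanged. The coupling is $4Jn\,\eta_{k'}\,{\rm Re}\,b_{A,-k}b_{Bk}$, with $\mathbf k'=\mathbf k+(a_\uparrow-a_\downarrow)\hat{\mathbf x}$.

Finally, with $\zeta=i\theta-(n-\delta)\nu/2n\delta$, the mixed terms are

$$
4tn\delta\left[\cos(k_x+a_\uparrow)-\cos k_y\right]{\rm Re}\,\bar\zeta_{Ak}\beta_{Bk}
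+(A\leftrightarrow B,\ \uparrow\leftrightarrow\downarrow). \tag{22}
$$

The remaining linear and on-site terms are proportional to $\cos a_\uparrow-1$ or $\cos a_\downarrow-1$. The linear ones produce a uniform canting of order $L^{-2}$, which to this order is the same in all four states. Its contribution cancels in the energy difference. So do the operator-ordering constants, which depend only on the cosines of the twists.

Let $M(\mathbf k,\omega)$ be the resulting imaginary-time fluctuation matrix. Write $\int_k$ for $\int d^2k/(2\pi)^2$ over the magnetic zone, and $\partial_\uparrow,\partial_\downarrow$ for derivatives with respect to the twists at zero. Then

$$
E_1^{\rm even}-E_1^{\rm odd}\to\tfrac12\pi^2\Gamma,\qquad
\Gamma=2\int_k\int\frac{d\omega}{2\pi}\,\partial_\uparrow\partial_\downarrow\ln\det M. \tag{23}
$$

To justify the limit, note that $M$ is unchanged when $\mathbf k$ and both twists are reversed. It therefore departs from its value at $\mathbf k=0$ and zero twist only at second order. All four branches are linear at small $k$, and each twist derivative costs a factor $1/k$. The second derivative of the zero-point energy is $O(1/k)$ and hence integrable, while the Taylor remainder sums to $O(\ln L/L)$. The finitely many modes with $k=O(1/L)$ have frequencies $O(1/L)$.

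Introduce $\xi=-\nu/2\sqrt\delta+i\sqrt\delta\,\theta$. In the variables $\xi$ and $b$, the matrix $M$ has diagonal blocks $M_\xi$ and $M_b$, and an off-diagonal block $\sqrt\delta\,Y$. The matrices $M_\xi$, $M_b$ and $Y$ have finite limits as $\delta\to0$, and

$$
\ln\det M=\ln\det M_\xi+\ln\det M_b+{\rm tr}\ln(1-\delta X),\qquad
X=M_\xi^{-1}YM_b^{-1}Y^\dagger. \tag{24}
$$

Call the corresponding contributions to (23) $\Gamma_\xi$, $\Gamma_b$ and $\Gamma_X$.

The hole frequencies following from (20) obey

$$
\Omega_\pm^2=\epsilon_k\left[(n-\delta)^2\epsilon_k+4n\delta(4t'\mp J\eta_k)\right].
$$

Up to terms that do not affect the mixed derivative, $\det M_\xi\propto F_\uparrow F_\downarrow-\frac14(\Omega_+^2-\Omega_-^2)^2$, where

$$
F_\sigma=\left[\omega+i(n-\delta)v_ka_\sigma\right]^2+\tfrac12(\Omega_+^2+\Omega_-^2).
$$

Differentiating and integrating over $\omega$, we obtain

$$
\Gamma_\xi=\frac{(n-\delta)^2}{2}\int_k v_k^2\,\frac{(\Omega_+-\Omega_-)^2}{\Omega_+\Omega_-(\Omega_++\Omega_-)}. \tag{25}
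$$

This is the lattice form of the Bogoliubov drag between two condensates [11].

For the magnons, change variables from $\mathbf k$ to $\mathbf k'$. The zero-point energy is then $\Omega_s=(\mathcal A^2-4J^2n^2\eta_k^2)^{1/2}$, where

$$
\mathcal A=2Jn+\delta\epsilon_k+\tfrac12\delta v_k(a_\downarrow-a_\uparrow)+O(a_\uparrow^2,a_\downarrow^2),
$$

and the last term has no mixed derivative. Hence

$$
\Gamma_b=4J^2n^2\delta^2\int_k\frac{v_k^2\eta_k^2}{\Omega_s^3}=O(\delta^2). \tag{26}
$$

For $t=0$ we have $\Gamma_X=0$, and (25) and (26) already show that $\Gamma>0$.

For general $t$ we show that $\Gamma_X=o(\delta)$. At zero twist, and uniformly for small $\delta$, Eqs. (20)–(22) give

$$
\|M_\xi^{-1}\|\le\frac{C}{k^2(1+|\omega|)},\qquad
\|M_b^{-1}\|\le\frac{C(1+|\omega|)}{\omega^2+k^2},\qquad
\|Y\|\le Ck^2.
$$

First twist derivatives of the three blocks are $O(k)$, and second derivatives are bounded. Therefore

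$$
\|\partial^jX\|\le\frac{Ck^{2-j}}{\omega^2+k^2},\qquad j=0,1,2.
$$

By dominated convergence, $\Gamma_X/\delta$ tends to a multiple of the integral of $\partial_\uparrow\partial_\downarrow\,{\rm tr}\,X$ at $\delta=0$.

At $\delta=0$ the holes are free, and ${\rm tr}\,X$ separates into A-hole and B-hole terms. In an A-hole term put $\mathbf p=\mathbf k+a_\uparrow\hat{\mathbf x}$. The hole energy is $4t'(\cos a_\uparrow-\cos p_x\cos p_y)$, the vertex is proportional to $\cos p_x-\cos p_y$, and the magnon propagator depends on $\mathbf p-a_\downarrow\hat{\mathbf x}$. To first order, $a_\uparrow$ thus only shifts $k_x$, so the mixed derivative is a total $k_x$-derivative. The bound for $j=1$ excludes a boundary contribution from $\mathbf k=0$, and the integral vanishes. The B-hole terms vanish in the same way.

The leading contribution therefore comes from (25). Rescale $k$ by $\sqrt\delta$. The integrand is then dominated by a multiple of $k(1+k^2)^{-5/2}$, so we may take the limit under the integral. With $\mu_\pm=4(4t'\mp J)$ and $r_\pm=\sqrt{\epsilon+\mu_\pm}$,

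$$
\lim_{\delta\to0}\frac{4\pi\Gamma_\xi}{\delta}
=\int_0^\infty\!\sqrt\epsilon\left(\frac1{r_+}+\frac1{r_-}-\frac4{r_++r_-}\right)d\epsilon
=\frac{\mu_++\mu_-}{4}-\frac{\mu_+\mu_-}{2(\mu_--\mu_+)}\ln\frac{\mu_-}{\mu_+}.
$$

We conclude that

$$
\Gamma=\frac{2t'\delta}{\pi}\,f\!\left(\frac J{4t'}\right)+o(\delta),\qquad
f(j)=1-\frac{1-j^2}{j}\,{\rm artanh}\,j=\sum_{l\ge1}\frac{2j^{2l}}{4l^2-1}>0. \tag{27}
$$

The leading term is independent of $t$. For every set of couplings admitted by (4), the odd state is thus lower at sufficiently small doping.

Near $\phi=\pi$, the even envelope falls with slope $\pi N^2D$, while the odd branch is stationary and lower by $\frac12\pi^2N\Gamma$. To leading order, the odd state is the ground state in the window

$$
\left|\frac{\Phi}{\Phi_0}-\frac12\right|<\frac{\Gamma}{4ND}
\ \xrightarrow[\ \delta\to0\ ]{}\ \frac{f(J/4t')}{8\pi N}. \tag{28}
$$

Inside this window its curvature is $N^2D_{1/2}>0$. **Each cusp of (16) is therefore replaced by a local minimum at half-integer flux.** The window is narrow: for $J=t$ and $t'=0.45t$, its limiting half-width is about $0.009/N$.

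## V. Conclusions

The bosonic $t$-$t'$-$J$ model generates the flux unit $2\pi\hbar c/2e$ from carriers of charge $e$. Under the conditions (4), we have proved at leading order in $1/N$ that every multiple of this unit corresponds to a sector protected by a diverging barrier, with the energies (8) and (9). At small doping, the first quantum correction makes the odd sectors visible in the ground state itself. Doubling the charge in the Peierls phase is therefore unnecessary, and would produce a fluxoid unit $2\pi\hbar c/4e$. We have also shown that the weight governing the penetration depth is (19), which generally differs from the Drude weight.

The odd minima lie above the even ones, so the period of the zero-temperature energy remains $\Phi_0$ at the order considered. We have not controlled the expansion at $N=1$, and we have not derived a transition temperature. At nonzero temperature the spin part of the U(2) order is expected to disorder [9], as has recently been proved for classical O($n$) models [14]. The transition should then be driven by half-quantum vortices, and the $XY$-model coefficient used for $T_c$ in Ref. [2] would need to be revised.
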